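\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title[Progressions among rough parts]{Arithmetic progressions among the rough parts of terms in progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take $k$ consecutive terms of a primitive arithmetic progression, and remove from each term all of its prime factors up to $k$. We prove that the integers which remain contain a long arithmetic progression, provided $k$ is large and some term has absolute value at least $1.01k$. When the progression has height greater than $k\log k$, one may omit $ck\log\log k/\log k$ of the terms, and this order of magnitude is best possible. As consequences, we strengthen the recent resolution of Erd\H{o}s's conjecture on perfect powers in progressions, and show that its analogue for powerful numbers is equivalent to a bound on the length of primitive progressions of powerful numbers. The main tool is an inverse theorem for Erd\H{o}s's factorial inequality that requires no Diophantine hypothesis.
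\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and main results}

Call the progression $n,n+d,\ldots,n+(k-1)d$ \emph{primitive} if $d\geq 1$ and $\gcd(n,d)=1$. When $d=1$, the equation
\begin{align*}
n(n+d)\cdots(n+(k-1)d)=y^\ell
\end{align*}
is insoluble in positive integers with $k,\ell\geq 2$, by a theorem of Erd\H{o}s and Selfridge \cite{ES}. Erd\H{o}s conjectured that it is insoluble for every primitive progression of positive integers once $k$ is large. For large $k$, Bennett and Siksek \cite{BS} ruled out prime exponents $\ell>\exp(10^k)$, and Pratt \cite{Pratt} ruled out $\ell\leq(\log\log k)^{1/5}$. Very recently, Xu \cite{Xu} proved the conjecture.

The last two works also treat the equation
\begin{align}\label{eq:general}
\prod_{i\in S}(n+id)=by^\ell\neq 0,\qquad P^+(b)\leq k,
\end{align}
where $S\subseteq\{0,\ldots,k-1\}$ and $P^+(b)$ is the largest prime factor of $b$. Pratt allows $S$ to omit $0.2k/\log k$ indices, and Xu allows $Ak/\log k$ for any fixed $A$. (More omissions have long been permitted when $d=1$; see \cite{BaSh,Sho}.)

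The usual starting point is to factor each nonzero term as
\begin{align*}
n+id=a_iz_i,
\end{align*}
where the \emph{smooth part} $a_i>0$ has no prime factor $>k$, and the \emph{rough part} $z_i$ has no prime factor $\leq k$. A prime $>k$ divides at most one term, so the $z_i$ are pairwise coprime, and \eqref{eq:general} says that $|z_i|$ is an $\ell$-th power for each $i\in S$. The works above exploit this through Faltings' theorem or through Frey curves. We show that behind Erd\H{o}s's conjecture lies a theorem about all progressions, in which perfect powers play no role.

\begin{theorem}\label{thm:all terms}
Let $L\geq 3$, and let $k$ be sufficiently large in terms of $L$. Suppose some term of a primitive progression of length $k$ has absolute value at least $1.01k$. Then the rough parts $z_i$ contain a nonconstant arithmetic progression of length $L$.
\end{theorem}

There is no upper bound on $|n|$ or $d$. The hypothesis holds automatically if $d\geq 3$, and some such hypothesis is needed, since every rough part of $1,2,\ldots,k$ equals $1$.

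For the progression $k+1,\ldots,2k$, the rough parts are $1$ and primes, and the statement becomes the theorem of Green and Tao \cite{GT}. On the other hand, four distinct positive $\ell$-th powers never form a progression, so the statement also contains Erd\H{o}s's conjecture.

We can determine, up to a constant factor, how many terms may be omitted.

\begin{theorem}\label{thm:omitted}
For each $L\geq 3$ there is $c>0$ such that the following holds for all large $k$. If a primitive progression has $|n|+kd>k\log k$, and $S$ is a set of indices of nonzero terms with
\begin{align}\label{eq:size of S}
|S|\geq k-c\,\frac{k\log\log k}{\log k},
\end{align}
then $\{z_i:i\in S\}$ contains a nonconstant progression of length $L$.

If $c$ is replaced by a sufficiently large absolute constant, then for every large $k$ this fails with $L=3$, $d=1$, and infinitely many $n$.
\end{theorem}

For perfect powers we obtain the following result. It permits more omissions than \cite[Theorem 1.2]{Xu}, and it allows the exponent to vary from term to term.

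\begin{theorem}\label{thm:powers}
For each $r\geq 1$ there is $c>0$ such that the following holds for all $k$ that are large in terms of $r$. Let $\ell_1,\ldots,\ell_r\geq 2$ be arbitrary integers. Given a primitive progression, let $S$ be a set of indices of nonzero terms satisfying \eqref{eq:size of S}. If each $|z_i|$ with $i\in S$ is an $\ell_j$-th power for some $j$, then $|n|+kd\leq k\log k$ and $|z_i|=1$ for all $i\in S$. In particular, this conclusion holds for every solution of \eqref{eq:general} with $\ell\geq2$ that satisfies \eqref{eq:size of S}.
\end{theorem}

Theorem \ref{thm:all terms} also applies where no Frey curve is available. A positive integer is \emph{powerful} if no prime divides it exactly once. Erd\H{o}s and Selfridge \cite{ES} conjectured that, apart from obvious exceptions, some prime $>k$ divides a product of $k$ consecutive integers exactly once. Erd\H{o}s also asked about progressions of coprime powerful numbers (see \cite{BBC}). For general progressions, these turn out to be the same problem.

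\begin{theorem}\label{thm:powerful}
The following statements about primitive progressions of positive integers are equivalent.
\begin{itemize}
\item[(a)] Those consisting of powerful numbers have bounded length.
\item[(b)] If $k$ is large, then the product of the $k$ terms is never powerful.
\item[(c)] If $k$ is large and the last term is at least $1.01k$, then some prime $p>k$ divides the product of the $k$ terms exactly once.
\end{itemize}
\end{theorem}

We do not prove that these three statements are true.

All of the above rests on an inverse theorem. Erd\H{o}s's factorial inequality says that, after $\pi(k)$ indices are discarded, the product of the $a_i$ is at most $k!$ (see \cite[Lemma 3.2]{Pratt}). It follows that $\prod_i\min(a_i,k)\leq k^k$ can be close to an equality only if most $a_i$ have size about $k$. We show that this happens only when the progression imitates one of very small height.

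Given $\epsilon>0$, we call a pair of coprime integers $(n_0,d_0)$ with $d_0\geq 1$ an \emph{$\epsilon$-model} for the progression if
\begin{align}\label{eq:model}
|n_0|+kd_0\leq k(\log k)^\epsilon
\qquad\text{and}\qquad
\sum_{\substack{(\log k)^\epsilon<p\leq k\\ p\,\nmid\, nd_0-n_0d}}\frac1p\leq\epsilon.
\end{align}

\begin{theorem}\label{thm:inverse}
For each $\epsilon>0$ there is $\eta>0$ such that the following holds for all large $k$. If a primitive progression satisfies
\begin{align}\label{eq:near equality}
\prod_{\substack{0\leq i<k\\ n+id\neq 0}}\min(a_i,k)\geq\left(\frac{k}{(\log k)^\eta}\right)^k,
\end{align}
then it has an $\epsilon$-model.
\end{theorem}

\begin{remark}
Theorems \ref{thm:powers} and \ref{thm:inverse}, and the case $L=3$ of Theorems \ref{thm:all terms} and \ref{thm:omitted}, use only results from the refereed literature. The cases $L\geq4$, and Theorem \ref{thm:powerful}, also use the bounds for Szemer\'edi's theorem in the recent preprint \cite{OAI}. Those bounds already imply the Green--Tao theorem, so we claim no new proof of it.
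\end{remark}

\subsection{Some heuristic discussion}\label{subsec:heuristic}

For a typical large $n$, the number of terms with $a_i=1$ has order $k/\log k$. A good bound in Szemer\'edi's theorem then finds a progression among these terms. For a particular $n$, however, sieve methods give no such lower bound, and the $a_i$ may even be distinct.

For example, let $m_i=n_0+i$ with $n_0\geq1$, let $D$ be a positive multiple of $k!\,m_0\cdots m_{k-1}$, and take $n=n_0+D$ and $d=1$. Then $n+i=m_i(1+D/m_i)$, so
\begin{align}\label{eq:example}
a_i=m_i,\qquad z_i=1+\frac{D}{m_i}\qquad\text{whenever }P^+(m_i)\leq k.
\end{align}
Here the $z_i$ are widely spaced. They contain progressions for a different reason, which is that the $m_i$ contain \emph{harmonic} progressions, such as $2g,3g,6g$ when $n_0=1$. Our proof shows that one of these two mechanisms always operates.

\subsection{Notation and conventions}

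Throughout, the progression is primitive, $k$ is large in terms of all fixed parameters, and $o(1)$ refers to $k\to\infty$. All estimates are uniform in $n$ and $d$. An \emph{index} is an integer $0\leq i<k$. The letters $p$ and $q$ denote primes, $v_p$ is the $p$-adic valuation, and $\log^+x=\max(\log x,0)$. For a set of primes $\mathcal F$ we put $\lambda(\mathcal F)=\sum_{p\in\mathcal F}1/p$. We use the estimates of Chebyshev and Mertens without comment.

\subsection{Outline of the paper}

Section \ref{sec:outline} describes the method and its relation to earlier work. In Section \ref{sec:main proofs} we state Proposition \ref{prop:harmonic}, and deduce Theorems \ref{thm:all terms}--\ref{thm:powerful} from it and Theorem \ref{thm:inverse}. In Section \ref{sec:inverse} we reduce Theorem \ref{thm:inverse} to Proposition \ref{prop:matching}, which is proved in Section \ref{sec:matching}. Section \ref{sec:harmonic} contains the proof of Proposition \ref{prop:harmonic}.

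\section{Outline of the arguments}\label{sec:outline}

The rough parts of the terms with $a_i=a$ lie in a progression of length $\lceil k/a\rceil$. If they are sparse in each such progression, then few $a_i$ are small, and \eqref{eq:near equality} holds. This use of the factorial inequality goes back to Erd\H{o}s. It is the basis of Pratt's mass-increment argument \cite{Pratt}, and Xu \cite[Lemma 2.1]{Xu} combined it with the Kelley--Meka theorem.

Theorem \ref{thm:inverse} now supplies a model, so the progression resembles \eqref{eq:example}, and harmonic progressions finish the proof. This last step, Proposition \ref{prop:harmonic}, is a quantitative $L$-term version of the construction in \cite[Section 5]{Xu}.

The main work is to find the model. If $u\mid n+id$, consider the lattice point $(u,i)$. When a model exists, many of these points lie on lines through $(0,-n_0/d_0)$. Xu \cite[Proposition 4.1]{Xu} recovers such lines by the determinant method, in the spirit of Bombieri--Pila \cite{BP} and Helfgott--Venkatesh \cite{HV}, and we do the same. The method needs the points to lie on few lines modulo many primes. Xu obtains this from level lowering, which requires the rough parts to be powers with a common large exponent.

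Our new observation is that roughness alone gives the required restriction. Write $a_i=upq$, where $q$ is a prime of size a small power of $\log k$, and $p$ is a much larger prime. The terms divisible by $m=up$, once divided by $m$, form a short progression. If most $a_i$ are close to $k$, then this short progression typically contains too many multiples of such primes $q$ that have no tiny prime factor. The excess is only a constant factor. But different primes $q$ behave independently, so a large deviation estimate confines the first term of the short progression to a very sparse set of classes, to a modulus $Q$ smaller than $p$.

Now fix the class modulo $Q$ of the first term of the progression belonging to $u$. Very few possibilities remain for the position of the first multiple of $p$ in that progression. Each possibility is a line modulo $p$, as required.

\section{Preliminaries, and proofs of the main theorems}\label{sec:main proofs}

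We use the fundamental lemma of sieve theory in the following form (see \cite[Lemma 6.8]{FI} or \cite[Theorem 2.5]{HR}).

\begin{lemma}\label{lem:sieve}
Given $\kappa\geq1$ and $0<\delta<1$, there is $s=s(\kappa,\delta)\geq2$ with the following property. Let $y\geq2$, and for each $p\leq y$ let $\Omega_p$ be a set of at most $\min(\kappa,p-1)$ classes modulo $p$. Put $\mathfrak S=\prod_{p\leq y}(1-|\Omega_p|/p)$. Consider a progression with $X$ terms whose difference is coprime to every $p$ with $\Omega_p\neq\emptyset$. If $X\geq y^s$, then the number of terms avoiding every $\Omega_p$ lies between $(1-\delta)\mathfrak SX$ and $(1+\delta)\mathfrak SX$. If $X\geq y$, then this number is $\ll_\kappa\mathfrak SX$.
\end{lemma}

The last assertion follows from the previous one by sieving only with $p\leq y^{1/s}$.

Let $r_L(N)$ be the largest size of a subset of $\{1,\ldots,N\}$ with no nonconstant progression of length $L$. We quote the following results.

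\begin{lemma}\label{lem:quoted}
\textup{(a)} For $L\geq3$ and $N\geq2$ we have $r_L(N)\ll_L N/(\log N)^3$.

\textup{(b)} No four distinct squares form a progression, and a nonconstant progression of length $N$ contains $O(N^{3/4})$ squares.

\textup{(c)} If $\ell\geq3$, then no three distinct positive $\ell$-th powers form a progression.
\end{lemma}

Part (a) is a weak form of the theorem of Kelley and Meka \cite{KM} when $L=3$, and of the main theorem of \cite{OAI} when $L\geq4$. Part (b) is due to Fermat and Euler, and to Bombieri, Granville, and Pintz \cite{BGP}. Part (c) is due to Darmon and Merel \cite{DM}.

The next proposition converts a model into a progression.

\begin{proposition}\label{prop:harmonic}
For each $L\geq3$ there is $\epsilon\in(0,1)$ such that the following holds for large $k$. Suppose the progression has an $\epsilon$-model $(n_0,d_0)\neq(n,d)$. If $S$ is a set of at least $k-k/\sqrt{\log k}$ indices of nonzero terms, then $\{z_i:i\in S\}$ contains a nonconstant progression of length $L$.
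\end{proposition}

For the rest of this section we assume Theorem \ref{thm:inverse} and Proposition \ref{prop:harmonic}. Together they give the following trichotomy, which does not depend on Lemma \ref{lem:quoted}.

\begin{lemma}\label{lem:trichotomy}
For each $L\geq3$ there is $c>0$ such that the following holds for large $k$. Let $S$ be a set of indices of nonzero terms satisfying \eqref{eq:size of S}, and put $Z=\{z_i:i\in S\}$. Then at least one of the following holds:
\begin{itemize}
\item[(i)] $|n|+kd\leq k\log k$;
\item[(ii)] $Z$ contains a nonconstant progression of length $L$;
\item[(iii)] some nonconstant progression of length $N\geq(\log k)^c$ contains at least $cN/(\log N)^2$ elements of $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\epsilon$ from Proposition \ref{prop:harmonic}, take $\eta$ from Theorem \ref{thm:inverse}, and put $c=\eta/5$. Assume (iii) fails.

Every $a_i$ is coprime to $d$, so the indices with $a_i=a$ lie in one class modulo $a$. Their rough parts are distinct members of a progression of difference $d$ and length $\lceil k/a\rceil$. If $a\leq k/(\log k)^c$, it follows that at most $2ck/(a\log^2(k/a))$ indices in $S$ have $a_i=a$. Hence
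\begin{align*}
\sum_{i\in S}\log^+\frac{k}{a_i}\leq ck\log\log k+\sum_{a\leq k/3}\frac{2ck}{a\log(k/a)}\leq4ck\log\log k.
\end{align*}
By \eqref{eq:size of S}, this gives $\sum_{i\in S}\log\min(a_i,k)\geq k\log k-5ck\log\log k$. Thus \eqref{eq:near equality} holds, and there is an $\epsilon$-model. If the model is $(n,d)$, then (i) holds. Otherwise Proposition \ref{prop:harmonic} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:omitted}]
In Lemma \ref{lem:trichotomy}, alternative (iii) implies (ii) for large $k$, by Lemma \ref{lem:quoted}(a). This proves the first assertion.

For the second, use the construction \eqref{eq:example} with $n_0=\lfloor k(\log k)^3\rfloor$. There are infinitely many choices of $D$. If $P^+(m_i)>k$, then $m_i=ap$ with $a\leq2(\log k)^3$. For each $a$, the prime $p$ lies in an interval of length $k/a$. By the Brun--Titchmarsh inequality, there are $O(k\log\log k/\log k)$ such indices, and we omit them.

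A nonconstant three-term progression among the remaining $z_i$ gives integers $m-x<m<m+y$ in $[n_0,n_0+k)$ with
\begin{align*}
\frac1{m-x}+\frac1{m+y}=\frac2m,\qquad\text{or equivalently}\qquad m(y-x)=2xy.
\end{align*}
Put $h=y-x$. Then $1\leq h\leq2k^2/n_0$ and $mh=2x(x+h)$, so
\begin{align*}
x+h/2=\sqrt{h(m+h/2)/2}.
\end{align*}
For fixed $h$, this confines $x$ to an interval of length at most $k^2/n_0$. Write $h=ab^2$ with $a$ squarefree. Since $h\mid2x^2$, we have $ab\mid2x$. As $h$ and $x$ determine $m$, the number of possible $m$ is
\begin{align*}
\ll\sum_{ab^2\leq2k^2/n_0}\left(1+\frac{k^2}{n_0ab}\right)\ll\frac{k^2(\log k)^2}{n_0}\ll\frac{k}{\log k}.
\end{align*}
After we omit these as well, no three-term progression remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all terms}]
At most one term is zero, so by Theorem \ref{thm:omitted} we may assume $|n|+kd\leq k\log k$. After changing signs and reversing the order if necessary, we may assume the last term $M$ is positive and has the largest absolute value. Then $M\geq1.01k$ and $M\geq(k-1)d/2$, so $M-k\geq M/101\geq kd/300$.

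Every prime $p\equiv M\pmod d$ in $(M-kd/300,M]$ is therefore a term, and is its own rough part. Since $d\leq\log k$ and $k\leq M\leq k\log k$, the Siegel--Walfisz theorem provides $\gg k/\log k$ such primes. They contain a progression of length $L$ by Lemma \ref{lem:quoted}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
Color each element of $\{z_i:i\in S\}$ by its sign and by one admissible exponent $\ell_j$. By van der Waerden's theorem, there is $L$ such that every $2r$-coloring of a progression of length $L$ has a monochromatic progression of length four. Apply Lemma \ref{lem:trichotomy} with this $L$.

Parts (b) and (c) of Lemma \ref{lem:quoted} rule out (ii). They also show that a progression of length $N$ has at most $r_3(N)+O(N^{3/4})$ elements of each color, which rules out (iii) by the case $L=3$ of part (a). Hence (i) holds, and $|z_i|<k^2$. A perfect power below $k^2$ with no prime factor $\leq k$ equals $1$.
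\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powerful}]
Clearly (b) implies (a). In any counterexample to (c), all the $z_i$ are powerful. If there are counterexamples with $k$ arbitrarily large, then Theorem \ref{thm:all terms} gives arbitrarily long progressions of pairwise coprime powerful numbers. Hence (a) implies (c).

Finally, if the last term is below $1.01k$, then $d=1$, and any prime in $(0.6k,k]$ divides the product exactly once. Hence (c) implies (b).
\end{proof}

\section{Important lemmas, and the proof of Theorem \ref{thm:inverse}}\label{sec:inverse}

Let $E$ be an integer that is large in terms of $\epsilon$, and put
\begin{align*}
\eta=\frac1{8E^4},\qquad K=(\log k)^{1/(8E^3)},\qquad\Lambda=\exp(\sqrt{\log k}),\qquad w=\Lambda^7.
\end{align*}
In this section and the next we assume \eqref{eq:near equality}. Implied constants are absolute, and $k$ is large in terms of $E$. Call an index \emph{good} if $n+id\neq0$ and $k/K\leq a_i\leq Kk$.

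\begin{lemma}\label{lem:concentration}
All but $O(k/E)$ indices are good, and the primes $p\mid d$ with $K<p\leq k$ have reciprocal sum at most $1$.
\end{lemma}

\begin{proof}
Since $\eta\log\log k=(\log K)/E$, the hypothesis gives
\begin{align*}
\sum_i\log^+(k/a_i)\leq k(\log K)/E.
\end{align*}
Thus at most $k/E$ indices have $a_i<k/K$.

For each $p\leq k$, at most one term is divisible by a power of $p$ exceeding $k$. Remove these at most $\pi(k)$ indices, which include that of any zero term, and call the remaining set $I$. With $\Sigma=\sum_{p\mid d,\,p\leq k}(\log p)/p$, we have
\begin{align*}
\sum_{i\in I}\log a_i\leq\sum_{\substack{p^e\leq k\\ p\nmid d}}\left(\frac{k}{p^e}+1\right)\log p\leq k\log k-k\Sigma+O(k).
\end{align*}
On the other hand, $\sum_{i\in I}\log\min(a_i,k)\geq k\log k-k(\log K)/E-O(k)$. Subtracting gives
\begin{align*}
k\Sigma+\sum_{i\in I}\log^+(a_i/k)\leq2k(\log K)/E,
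\end{align*}
and both assertions follow.
\end{proof}

We say a pair $(n',d')$ \emph{matches} an index $i$ if $i$ is good, $n'+id'\neq0$, and
\begin{align*}
v_p(a_i)=v_p(n'+id')\qquad\text{for every prime }p>w.
\end{align*}
The following proposition is the heart of the paper.

\begin{proposition}\label{prop:matching}
There is a set $\mathcal R$ of at most $w$ coprime pairs $(n',d')$, each with $d'\geq1$ and $|n'|+kd'\leq wk$, such that all but $O(k/E)$ indices are matched by a pair in $\mathcal R$.
\end{proposition}

Assuming this for now, we show that one pair suffices.

\begin{lemma}\label{lem:one pair}
A single pair $(n_0,d_0)\in\mathcal R$ matches all but $O(k/E)$ indices.
\end{lemma}

\begin{proof}
Write $(n_j,d_j)$ for the pairs in $\mathcal R$. For $j\neq j'$, the integer $n_jd_{j'}-n_{j'}d_j$ is nonzero and has absolute value at most $k^2$. Let $\mathcal Q$ be the set of primes in $(w^4,k^{1/4}]$ that divide neither $d$ nor any of these integers. The latter condition removes $O(w^2\log k)$ primes, whose reciprocal sum is $o(1)$. By Lemma \ref{lem:concentration},
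\begin{align*}
\lambda:=\lambda(\mathcal Q)=\tfrac12\log\log k+O(1).
\end{align*}

Put $\mathcal Q_j=\{q\in\mathcal Q:q\mid nd_j-n_jd\}$. A prime in both $\mathcal Q_j$ and $\mathcal Q_{j'}$ divides $d(n_jd_{j'}-n_{j'}d_j)$, so these sets are disjoint. If the $j$-th pair matches $i$, then every $q\in\mathcal Q$ dividing $n+id$ also divides $n_j+id_j$, and so lies in $\mathcal Q_j$.

For $\mathcal F\subseteq\mathcal Q$ with $\lambda(\mathcal F)\geq1$, expanding the square gives Tur\'an's estimate
\begin{align}\label{eq:turan}
\sum_{0\leq i<k}\big(\#\{q\in\mathcal F:q\mid n+id\}-\lambda(\mathcal F)\big)^2\ll k\lambda(\mathcal F).
\end{align}
Hence at least $k/2$ matched indices have at least $\lambda/2$ primes of $\mathcal Q$ dividing $n+id$. Counting ordered pairs of distinct such primes, we find
\begin{align*}
\frac k2\cdot\frac{\lambda^2}{5}\leq\sum_j\sum_{q\neq q'\in\mathcal Q_j}\frac{2k}{qq'}\leq2k\lambda\max_j\lambda(\mathcal Q_j).
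\end{align*}
So some set, say $\mathcal Q_0$, has $\lambda(\mathcal Q_0)\geq\lambda/20$. By \eqref{eq:turan}, all but $o(k)$ terms have a prime factor in $\mathcal Q_0$. Only $(n_0,d_0)$ can match their indices.
\end{proof}

Matching says nothing about the primes up to $w$. For these we use a standard probabilistic model, due to Kubilius \cite{Kub}. For $x\in\prod_{p\leq w}\mathbb Z_p$, put
\begin{align*}
A(x)=\prod_{p\leq w}p^{v_p(n+xd)},\qquad B(x)=\prod_{p\leq w}p^{v_p(n_0+xd_0)}.
\end{align*}

\begin{lemma}\label{lem:kubilius}
Let $i$ be a uniformly random index, and let $x$ be distributed according to Haar measure. The laws of $(A(i),B(i))$ and $(A(x),B(x))$ are at total variation distance $o(1)$.
\end{lemma}

\begin{proof}
Let $A,B$ be positive integers with $P^+(AB)\leq w$ and $AB\leq\sqrt k$. If the conditions $A\mid n+id$ and $B\mid n_0+id_0$ are compatible, they say that $i=i_0+t\operatorname{lcm}(A,B)$ for an integer $t$. The further conditions $A(i)=A$ and $B(i)=B$ remove, for each $p\leq w$, either all classes of $t$ modulo $p$ or at most two. Since $\log w=o(\log k)$, Lemma \ref{lem:sieve} shows that the two laws give $(A,B)$ the same mass up to a uniform factor $1+o(1)$. Finally, $\mathbb E\log(A(x)B(x))\ll\log w$, so these pairs $(A,B)$ carry mass $1-o(1)$.
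\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse} assuming Proposition \ref{prop:matching}]
Take $(n_0,d_0)$ from Lemma \ref{lem:one pair}, and put
\begin{align*}
m_i=n_0+id_0,\qquad\Delta=nd_0-n_0d,\qquad H_0=(|n_0|+kd_0)/k.
\end{align*}
Let $\mathcal E$ be the set of primes in $(K^3,k]$ that do not divide $\Delta$. We show that
\begin{align}\label{eq:two goals}
\lambda(\mathcal E)\ll1/E\qquad\text{and}\qquad H_0\leq K^9.
\end{align}
For large $E$, this gives \eqref{eq:model}. Each element of $\mathcal E$ has reciprocal $o(1)$. Hence, to prove the first bound for a given portion of $\mathcal E$, it suffices to prove it for all subsets $\mathcal F$ of that portion with $\lambda(\mathcal F)\leq1/10$.

We begin with the primes $p>w$, none of which divides $d_0$. If $(n_0,d_0)$ matches $i$ and $p\mid m_i$, then $p\mid n+id$, and so $p\mid\Delta$. Therefore only $O(k/E)$ of the $m_i$ have a prime factor in $\mathcal E\cap(w,k]$. A nonzero $m_i$ has at most four prime factors $>k^{1/4}$, so
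\begin{align*}
\sum_{p\in\mathcal E,\ p>k^{1/4}}\left(\frac kp-2\right)\ll\frac kE.
\end{align*}
If $\mathcal F\subseteq\mathcal E\cap(w,k^{1/4}]$ and $\lambda(\mathcal F)\leq1/10$, then inclusion-exclusion shows that at least $k\lambda(\mathcal F)/2-O(\sqrt k)$ of the $m_i$ have a prime factor in $\mathcal F$. It follows that $\lambda(\mathcal E\cap(w,k])\ll1/E$.

We turn to the primes $p\leq w$. All but $o(k)$ indices satisfy
\begin{align*}
H_0k/K\leq|m_i|\leq H_0k.
\end{align*}
Indeed, if $|n_0|\geq2kd_0$ then every $|m_i|\geq H_0k/3$. Otherwise $H_0<3d_0$, and the lower bound fails at most $6k/K+1$ times. For an index matched by $(n_0,d_0)$ we have $B(i)/A(i)=|m_i|/a_i$. By Lemma \ref{lem:kubilius}, the random variable $\rho=B(x)/A(x)$ therefore satisfies
\begin{align}\label{eq:rho}
\mathbb P(\rho\notin\mathcal I)\ll1/E,\qquad\text{where }\mathcal I=[H_0/K^2,H_0K].
\end{align}

Write $\rho=\prod_{p\leq w}\rho_p$, where $\rho_p$ is a power of $p$. These factors are independent. If $p\nmid\Delta$, then $p$ divides at most one of $d,d_0$ and at most one of $n+xd,n_0+xd_0$, so $\mathbb P(\rho_p\neq1)$ is $1/p$ or $2/p$. If $p\mid\Delta$, then $p\mid n+xd$ exactly when $p\mid n_0+xd_0$, so $\mathbb P(\rho_p\neq1)\leq2/p^2$.

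Let $\mathcal F\subseteq\mathcal E\cap(K^3,w]$ have $\lambda(\mathcal F)\leq1/10$, and write $\rho=\rho'\rho''$ with $\rho'=\prod_{p\in\mathcal F}\rho_p$. Since $\mathbb P(\rho'=1)\geq4/5$, independence and \eqref{eq:rho} give $\mathbb P(\rho''\in\mathcal I)\geq1/2$. With probability at least $4\lambda(\mathcal F)/5$, exactly one factor of $\rho'$ differs from $1$. In that case $\rho'\notin[K^{-3},K^3]$, so $\rho''\in\mathcal I$ forces $\rho\notin\mathcal I$. Thus $2\lambda(\mathcal F)/5\leq\mathbb P(\rho\notin\mathcal I)\ll1/E$. This proves the first bound in \eqref{eq:two goals}.

It now follows that, with probability $1-O(1/E)$, we have both $\rho\in\mathcal I$ and $\rho_p=1$ for all $p>K^3$. The logarithm of the part of $B(x)$ composed of primes $\leq K^3$ has mean at most $3\log K+O(1)$, so this part is at most $K^7$ with probability at least $1/2$. When all these events occur, $H_0/K^2\leq\rho\leq K^7$. This proves the second bound.
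\end{proof}

\section{Proof of Proposition \ref{prop:matching}}\label{sec:matching}

For a positive integer $m\leq k$ coprime to $d$, define integers $t(m)$ and $N(m)$ by
\begin{align*}
n+t(m)d=mN(m),\qquad0\leq t(m)<m.
\end{align*}
Every term divisible by $m$ has the form $m(N(m)+jd)$ with $0\leq j<\lceil k/m\rceil$. The next lemma, which does not use \eqref{eq:near equality}, describes the $m$ for which $N(m)$ falls in a sparse set of classes.

\begin{lemma}\label{lem:list}
Let $Q\leq\Lambda^{1/2}$ be coprime to $d$, and let $\mathcal B$ be a set of at most $Q/(\log k)^{10}$ classes modulo $Q$. Let $\mathcal M$ be the set of $m\leq k$, coprime to $d$, that have a prime factor in $(2Q,\Lambda]$ and satisfy $N(m)\in\mathcal B$. Then there is a set of at most $\Lambda^4$ integer pairs $(n',d')$, each with $d'\geq1$ and $|n'|+kd'\leq\Lambda^6k$, such that all but $O(k/\log k)$ elements $m\in\mathcal M$ satisfy $m\mid n'+t(m)d'$ for one of the pairs.
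\end{lemma}

\subsection{Proof of Proposition \ref{prop:matching} assuming Lemma \ref{lem:list}}

Put $V=K^{E^2}$, so that $V^{2E}=(\log k)^{1/4}$, and define
\begin{align*}
Q=\prod_{p\leq V^{2E},\ p\nmid d}p,\qquad\sigma=\prod_{p\leq V,\ p\nmid d}\left(1-\frac1p\right).
\end{align*}
Note that $Q\leq\exp(2(\log k)^{1/4})$.

For integers $N$ and $J$ with $V\leq J\leq V^{3E}$, let $\mathcal J$ be the set of $0\leq j<J$ such that $N+jd$ is divisible by no prime $p\leq V$ with $p\nmid d$. Define
\begin{align*}
\nu_J(N)=\sum_{\substack{q\mid Q,\ q>V^2\\ J/(2K)\leq q\leq JK}}X_q,\qquad X_q=\#\{j\in\mathcal J:q\mid N+jd\}.
\end{align*}
This depends only on $N$ modulo $Q$. We first show that it is rarely large.

Choose $N$ uniformly modulo $Q$, and condition on its residues modulo the primes $\leq V$. This fixes $\mathcal J$, and $|\mathcal J|\ll\sigma J$ by Lemma \ref{lem:sieve}. The $X_q$ are now independent, with means $|\mathcal J|/q$, and $0\leq X_q\leq J/q+1\leq3K$. The primes $q$ in the sum have reciprocal sum $\ll\log K/\log V=E^{-2}$. Hence the conditional mean of $\nu_J$ is at most
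\begin{align*}
\mu_J:=C\sigma J/E^2
\end{align*}
for an absolute constant $C\geq1$. Since $e^x\leq1+2x$ on $[0,1]$, we have $\mathbb E\exp(\nu_J/(3K))\leq\exp(2\mu_J/(3K))$. Therefore
\begin{align*}
\mathbb P(\nu_J\geq3\mu_J)\leq\exp(-\mu_J/(3K))\leq\exp(-\sqrt V),
\end{align*}
where we used $\sigma\gg1/\log V$ and $K\leq V^{1/4}$. Let $\mathcal B$ be the set of classes $N$ modulo $Q$ with $\nu_J(N)\geq3\mu_J$ for some $J$. Then
\begin{align*}
|\mathcal B|\leq QV^{3E}\exp(-\sqrt V)\leq Q/(\log k)^{10}.
\end{align*}

We next show that most indices lead to $\mathcal B$ nevertheless. By Lemmas \ref{lem:sieve} and \ref{lem:concentration}, all but $O(k/E)$ indices $i$ are good and are such that $a_i$ has a prime factor in each of the intervals
\begin{align*}
(V^2,V^{2E}]\qquad\text{and}\qquad\big(\exp((\log k)^{1/3}),\Lambda\big].
\end{align*}
For each such $i$, choose a prime factor $q$ in the first interval, and put $m=a_i/q$ and $J=\lceil k/m\rceil$. Then $m$ has a prime factor in $(2Q,\Lambda]$. Since $i$ is good, we have $q/K\leq k/m\leq J\leq2qK$. In particular $m\leq k$ and $V\leq J\leq V^{3E}$.

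Write $i=t(m)+jm$. Then $N(m)+jd=qz_i$, which is divisible by $q$ and has no prime factor $\leq V$. So at most $\nu_J(N(m))$ indices give rise to any one $m$. The number of indices for which $N(m)\notin\mathcal B$ is therefore
\begin{align*}
\ll\frac{\sigma k}{E^2}\sum_{\substack{kV^{-3E}\leq m\leq k\\ \gcd(m,d)=1}}\frac1m
\ll\frac{\sigma k}{E^2}\cdot E\log V\prod_{p\leq V,\ p\mid d}\left(1-\frac1p\right)\ll\frac kE.
\end{align*}
Here we applied Lemma \ref{lem:sieve} to dyadic ranges of $m$.

For every other index under consideration, $m$ lies in the set $\mathcal M$ of Lemma \ref{lem:list}. Each $m$ arises from at most $V^{3E}=(\log k)^{3/8}$ indices, so the exceptional $m$ in that lemma account for $o(k)$ indices. We discard these, and also the at most $\Lambda^4$ indices at which some $n'+id'$ vanishes.

Each remaining index satisfies $m\mid n'+id'$ for one of the pairs, because $i\equiv t(m)\pmod m$. Since $m\geq k/\Lambda$, the quotient has absolute value at most $\Lambda^7=w$. Hence $v_p(n'+id')=v_p(m)=v_p(a_i)$ for all $p>w$. Dividing each pair by its greatest common divisor, which is at most $w$, preserves this property. \qed

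\subsection{Proof of Lemma \ref{lem:list}}

We need two results on plane curves. The first is \cite[Theorem 3]{CCDN}.

\begin{lemma}\label{lem:CCDN}
A polynomial in $\mathbb Q[X,Y]$ that is irreducible of degree $e$ has $O(e^3k^{1/e}(e+\log k))$ integer zeros in $[0,k]^2$.
\end{lemma}

The second is a variant of the determinant arguments of \cite{HV} and \cite[Section 4]{Xu}. It allows each point to be constrained modulo only a small proportion of the primes.

\begin{lemma}\label{lem:determinant}
Let $P$ be an integer with $2\leq P\leq k$. For each $p\in(P,2P]$, let $\mathcal L_p$ be a set of at most $4P/(\log k)^{10}$ lines of the form $Y+bX+b'\equiv0\pmod p$. Let $\mathcal X$ be a set of integer points in $[0,k]^2$, each of which lies on a line of $\mathcal L_p$ for at least $P/(\log k)^2$ primes $p$. Then a nonzero rational polynomial of degree less than $2P$ vanishes on $\mathcal X$.
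\end{lemma}

\begin{proof}
Consider the $M=P^2$ monomials with degree less than $P$ in each variable. If the conclusion fails, then their values at some $M$ points of $\mathcal X$ form a matrix with determinant $\mathcal D\neq0$. Trivially,
\begin{align}\label{eq:det upper}
\log|\mathcal D|\leq M\log M+2PM\log k\leq3PM\log k.
\end{align}

Fix $p$, and assign each of the $M$ points that lies on a line of $\mathcal L_p$ to one such line. Suppose $\mu$ points are assigned to $Y+bX+b'\equiv0$. Every monomial is an integer combination of the polynomials $X^h(Y+bX+b')^j$ with $0\leq h<2P$, and the values of such a polynomial at these points are divisible by $p^j$. By multilinearity, every $\mu\times\mu$ minor from these rows has $p$-adic valuation at least
\begin{align*}
\sum_{0\leq h<\mu}\left\lfloor\frac h{2P}\right\rfloor\geq\frac{\mu^2}{4P}-\mu.
\end{align*}
Laplace expansion then gives $v_p(\mathcal D)\geq\sum\mu^2/(4P)-M$, where the sum is over the lines of $\mathcal L_p$.

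As $p$ varies, there are at most $4P^2/(\log k)^{10}$ lines in all, and the numbers $\mu$ sum to at least $MP/(\log k)^2$. By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{P<p\leq2P}v_p(\mathcal D)\geq\frac{M^2(\log k)^6}{16P}-PM=PM\left(\frac{(\log k)^6}{16}-1\right).
\end{align*}
This contradicts \eqref{eq:det upper}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:list}]
Write each $m\in\mathcal M$ as $m=up$ with $2Q<p\leq\Lambda$. Let $P$ be the power of two with $P<p\leq2P$, so that $Q<P\leq\Lambda$. Call $u$ \emph{popular} for $P$ if $up'\in\mathcal M$ for at least $P/(\log k)^2$ primes $p'\in(P,2P]$. Since $u\leq k/P$, the unpopular $u$ account for at most $k/(\log k)^2$ elements of $\mathcal M$ for each $P$, and for $O(k/\log k)$ in total. We discard these.

Fix $P$ and a class $\xi$ modulo $Q$. Suppose $N(u)\equiv\xi\pmod Q$ and $up\in\mathcal M$, where $p\in(P,2P]$. We have $t(up)=t(u)+bu$ for some $0\leq b<p$, and then
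\begin{align*}
pN(up)=N(u)+bd.
\end{align*}
Hence $b$ belongs to the set
\begin{align*}
\{0\leq b<p:\xi+bd\in p\mathcal B\pmod Q\}.
\end{align*}
This set does not depend on $u$. As $\gcd(d,Q)=1$, it has at most $|\mathcal B|(p/Q+1)\leq4P/(\log k)^{10}$ elements. Moreover $p\nmid d$, and the point $(X,Y)=(u,t(u))$ satisfies
\begin{align*}
n+(Y+bX)d\equiv0\pmod p.
\end{align*}
Lemma \ref{lem:determinant} therefore places the points $(u,t(u))$, for all popular $u$ with $N(u)\equiv\xi$, on a curve of degree less than $2\Lambda$.

There are at most $\Lambda$ choices of $(P,\xi)$, so these curves have at most $2\Lambda^2$ irreducible components over $\mathbb Q$ in all. Discard the components with fewer than $k/\Lambda^4$ integer points in $[0,k]^2$. By Lemma \ref{lem:CCDN}, these include all components of degree at least two. Discard also the vertical lines, each of which contains at most one point $(u,t(u))$. Each $u$ accounts for at most $\Lambda$ values of $m$, so we lose $O(k/\Lambda)$ elements of $\mathcal M$.

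Each remaining component is a line $hY+f=eX$ with integer coefficients, where $h\geq1$ and $\gcd(e,h)=1$. Consecutive integer points on it differ by $(h,e)$. Hence $h,|e|\leq2\Lambda^4$ and $|f|\leq4\Lambda^4k$. If $(u,t(u))$ lies on this line, then $u\mid f+t(u)h$. Since $t(m)\equiv t(u)\pmod u$, we obtain
\begin{align*}
m\mid pf+t(m)ph.
\end{align*}
The at most $2\Lambda^3$ pairs $(pf,ph)$ with $p\leq\Lambda$ have the required properties.
\end{proof}

\section{Proof of Proposition \ref{prop:harmonic}}\label{sec:harmonic}

In this section implied constants depend only on $L$. Let $s=s(L,1/2)$ be as in Lemma \ref{lem:sieve}. We take $A$ large in terms of $L$, and then $\epsilon$ small in terms of $L$ and $A$. Put
\begin{align*}
H=(\log k)^\epsilon,\qquad T=\lceil H^A\rceil,\qquad W=L!\,d_0,\qquad\Delta=nd_0-n_0d.
\end{align*}
Then $d_0\leq H$, and $\Delta\neq0$ because the two coprime pairs are distinct. Let $\mathcal E$ be the set of primes in $(H,k]$ not dividing $\Delta$, so that $\lambda(\mathcal E)\leq\epsilon$.

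We use the following consequence of Lemma \ref{lem:sieve} twice. Sieve an interval of $X\geq H^s$ integers by removing at most $\min(L,p-1)$ classes modulo each $p\leq H$. The density $\mathfrak S$ is then $\gg(\log H)^{-L}$, and at least $\mathfrak SX/2$ integers survive. Moreover,
\begin{align}\label{eq:survivors}
\#\{\text{survivors in a given class modulo }p\}\leq3\mathfrak SX/p
\end{align}
for every prime $H<p\leq X/H^{s+1}$.

\begin{lemma}\label{lem:pattern}
There is an integer $x\in[T,2T)$ such that the numbers
\begin{align*}
h_t=1+W(x+t),\qquad1\leq t\leq L,
\end{align*}
have a squarefree product $\Pi$, all of whose prime factors exceed $H$ and divide $\Delta$.
\end{lemma}

\begin{proof}
Note that $h_t\leq H^2T<k$. Sieve out those $x$ for which some $p\leq H$ divides some $h_t$. This removes no class if $p\mid W$, and otherwise $p>L$ and it removes $L$ classes. From the at least $\mathfrak ST/2$ survivors we make three deletions.

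First, delete those $x$ for which some $h_t$ has a prime factor $p\in\mathcal E$ with $p\leq T/H^{s+1}$. By \eqref{eq:survivors}, there are $O(\epsilon\mathfrak ST)$ of these.

Second, delete those for which some $h_t$ has a prime factor exceeding $T/H^{s+1}$. The cofactor is then below $H^{s+3}$, so $h_t$ has no prime factor in $(H^{s+3},T^{1/s}]$. Adding these primes to the sieve shows that there are $O(\mathfrak ST/A)$ such survivors.

Third, delete those for which $p^2\mid h_t$ for some $t$ and some $p>H$. There are $O(T/H+H\sqrt T)=o(\mathfrak ST)$ of these.

Some $x$ remains. Its $h_t$ are squarefree, and their prime factors exceed $H$ and divide $\Delta$. They are pairwise coprime, since $h_t-h_{t'}=W(t-t')$ has no prime factor $>H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:harmonic}]
Take $h_t$ and $\Pi$ from Lemma \ref{lem:pattern}. Since $\epsilon$ is small, $\Pi\leq(\log k)^{1/10}$. Put $b_t=\Pi/h_t$, and note that $b_t\equiv1\pmod W$. For an integer $j$, define
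\begin{align*}
g=n_0+jd_0,\qquad i_t=b_tj+\frac{n_0(b_t-1)}{d_0}.
\end{align*}
Then $i_t\equiv j\pmod{L!}$, and
\begin{align}\label{eq:key identity}
n_0+i_td_0=b_tg,\qquad d_0(n+i_td)=db_tg+\Delta.
\end{align}

Let $j$ range over the integers with $k/3\leq i_1\leq2k/3$. Their number $X$ satisfies $k/(4\Pi)\leq X\leq k$. Each $i_t$ is then an index, because
\begin{align*}
|i_t-i_1|=\frac{|b_1g|}{d_0}\cdot\frac{|h_1-h_t|}{h_t}\leq\frac{HkL}{T}<\frac k3.
\end{align*}
Sieve out those $j$ for which some $p\leq H$ divides some $n+i_td$. Since $p\nmid b_t$, this removes at most $L$ classes modulo $p$, and at most one class if $p\leq L$. At least $\mathfrak SX/2$ integers survive, and $\mathfrak SX\geq k/(\log k)^{1/5}$. Again we make three deletions.

First, delete those $j$ for which some $p\in\mathcal E$ divides $g$ or some $n+i_td$. This concerns at most $L+1$ classes modulo $p$. By \eqref{eq:survivors}, the primes $p\leq X/H^{s+1}$ cost $O(\epsilon\mathfrak SX)$ survivors. The larger primes exceed $k/\log k$, and they cost
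\begin{align*}
\ll\sum_{k/\log k<p\leq k}\left(\frac Xp+1\right)\ll\frac{k\log\log k}{\log k}=o(\mathfrak SX).
\end{align*}

Second, delete those $j$ for which $p^2$ divides some $b_tg$ or some $n+i_td$, where $H<p\leq k$. This concerns $O(1)$ classes modulo $p^2$ if $p\nmid\Pi$, and $O(1)$ classes modulo $p$ if $p\mid\Pi$. Since $\Pi$ has $O(A)$ prime factors, the cost is $O(AX/H+\pi(k))=o(\mathfrak SX)$.

Third, delete those $j$ for which some $i_t\notin S$. The cost is at most $Lk/\sqrt{\log k}=o(\mathfrak SX)$.

Fix a remaining $j$, and let $g_0$ be the product of the primes in $(H,k]$ that divide $g$. We claim that $a_{i_t}=b_tg_0$ for every $t$. No prime $p\leq H$ and no prime in $\mathcal E$ divides either side. Any other prime $p\leq k$ divides $\Delta$ but not $d_0$, and hence does not divide $d$. By \eqref{eq:key identity}, it divides $n+i_td$ exactly when it divides $b_tg$. Its square divides neither, and the claim follows.

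Dividing the second identity in \eqref{eq:key identity} by $d_0b_tg_0$, we obtain
\begin{align*}
z_{i_t}=\frac{dg}{d_0g_0}+\frac{\Delta}{d_0g_0\Pi}\,h_t,\qquad1\leq t\leq L.
\end{align*}
The $h_t$ form a nonconstant progression and $\Delta\neq0$, so the $z_{i_t}$ do as well.
\end{proof}

\end{document}
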